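\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A sign-valued complete Euclidean system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete orthonormal system $\{\theta_n\}_{n=1}^\infty$ on $[0,1]$, with values $\pm1$ only, such that $\sum a_n\theta_n$ converges almost everywhere when $\{a_n\}\in l^2$ and has partial sums unbounded above and below almost everywhere when $\{a_n\}\notin l^2$. This disproves a conjecture of Kazarian and replaces the uniform bound $M>1+\sqrt2$ in his theorem by the optimal bound $M=1$.

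The majorant of the partial sums is of weak type $(2,2)$, and we show that strong type is impossible. We also prove that the conjecture does hold for systems of characters, in any order.
\end{abstract}

\maketitle

\section{Introduction}

A Rademacher series converges almost everywhere (a.e.) if its coefficients are square summable, and diverges a.e. otherwise. Ul'yanov \cite{Ul:64} asked whether a complete orthonormal system (CONS) can behave in the same way. We use the terminology of \cite{K:19}. An orthonormal system (ONS) $\{\varphi_n\}_{n=1}^\infty$ on $[0,1]$ is a \emph{convergence system} if $a=\{a_n\}\in l^2$ implies the a.e. convergence of $\sum a_n\varphi_n$. It is a \emph{divergence system} if $a\notin l^2$ implies the a.e. divergence of this series, and it is \emph{Euclidean} if it has both properties.

Kashin \cite{Ka:76}, \cite{Ka:77} found a complete convergence system in which every series with $a\notin l^2$ diverges on a set of positive measure. Kazarian constructed a complete divergence system in \cite{K:04}, and solved Ul'yanov's problem in \cite{K:06}. In \cite{K:19} he obtained, for each $M>1+\sqrt2$, a complete Euclidean system with $\|\varphi_n\|_\infty\le M$. Normalization forces $M\ge1$, and $M=1$ means that $|\varphi_n|=1$ a.e. for every $n$. Conjecture~2 of \cite{K:19} asserts that no complete Euclidean system has the last property. We show that such a system exists. For a given ONS put
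\[
S_N(a)=\sum_{n=1}^N a_n\varphi_n,\qquad S^*(a)=\sup_N|S_N(a)|,\qquad
B_N=\Big(\sum_{n=1}^N a_n^2\Big)^{1/2},
\]
and let $\|a\|$ be the norm in $l^2$. Functions and coefficients are real, except in Theorem~\ref{t:3}.

\begin{thm}\label{t:1}
There exists a complete Euclidean system $\Theta=\{\theta_n\}_{n=1}^\infty$ in $L^2_{[0,1]}$ which consists of step functions with values $\pm1$. Moreover:
\begin{enumerate}
\item[(i)] there is a constant $C$ such that for all $a\in l^2$ and $\lambda>0$
\[
|\{S^*(a)>\lambda\}|\le C\lambda^{-2}\|a\|^2;
\]
\item[(ii)] for every $a\notin l^2$
\[
\limsup_{N\to\infty}\frac{S_N(a)}{B_N}\ge1\quad\text{and}\quad
\liminf_{N\to\infty}\frac{S_N(a)}{B_N}\le-1\qquad\text{a.e.}
\]
\end{enumerate}
\end{thm}

It follows that a measurable function, finite or not, is the a.e. sum of a series by $\Theta$ on a set $E$ of positive measure if and only if it belongs to $L^2(E)$. So Menshov's representation theorem \cite{M:41} fails even for sign-valued complete systems. We will also see that the Fourier series by $\Theta$ of every $f\in L^1\setminus L^2$ diverges a.e.

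The constants $\pm1$ in (ii) are the best possible: if $a_n=n!$, then $|S_N(a)|/B_N\to1$ for any sign-valued system. The estimate (i) cannot be strengthened either, even if unbounded systems are allowed.

\begin{thm}\label{t:2}
For any complete divergence system and any set $E\subset[0,1]$ of positive measure there are $\gamma>0$ and unit vectors $a^{(k)}\in l^2$ such that
\[
\lim_{k\to\infty}|E\cap\{S^*(a^{(k)})>\lambda\}|\ge\gamma\lambda^{-2}
\qquad\text{for all }\lambda\in\IN.
\]
In particular, $S^*$ is not bounded from $l^2$ to $L^2(E)$.
\end{thm}

The classical unimodular complete systems are groups under multiplication. For them Kazarian's conjecture is true.

\begin{thm}\label{t:3}
Let $\{\varphi_n\}_{n=1}^\infty$ be any enumeration of an ONS of unimodular functions which is a group under pointwise multiplication. Then there is a complex sequence $a\notin l^2$ such that $\sum a_n\varphi_n$ converges a.e. In particular, no rearrangement of the trigonometric or the Walsh system is a divergence system.
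\end{thm}

The proof of Theorem \ref{t:1} builds on two earlier ideas. The first is Olevskii's method \cite{O:66} of dissolving a large function among many Rademacher functions by an orthogonal matrix. This is the source of the constant $1+\sqrt2$ in \cite{K:19}. We do not fix the auxiliary functions in advance. Suppose that $\|\psi\|_2=1$ and that each value of $\sqrt L\,\psi$ is a sum of $L$ signs. Given that value, choose the signs $\eps_1,\dots,\eps_L$ uniformly at random subject to
\[
\eps_1+\dots+\eps_L=\sqrt L\,\psi .
\]
By symmetry the inner products of distinct $\eps_l$ are all equal, and squaring the identity shows that they vanish. Hence $\psi$ lies in the span of a sign-valued ONS.

The second idea is due to Kazarian \cite{K:04}, \cite{K:06}, \cite{K:19}. Menshov's example \cite{M:23} of an ONS with large partial sums is repeated at many scales, so that the coefficient of a dissolved function produces rare but large values of intermediate partial sums. We use a cyclic version of that example. (Sign-valued systems with partial sums as large as in Menshov's example go back to Kashin \cite{Ka:76b}.) No result of these papers is needed below.

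Section \ref{s:2} contains the notation and the dissolution lemma. The system $\Theta$ is constructed in Section \ref{s:3}, and Theorem \ref{t:1} is proved in Section \ref{s:4}. Theorems \ref{t:2} and \ref{t:3} are proved in Section \ref{s:5}.

\section{Definitions and auxiliary results}\label{s:2}

We write $\Pb$ for the Lebesgue measure on $[0,1)$ and $\E$ for the integral. The letters $C,c$ denote positive absolute constants which may change from line to line.

A \emph{rational partition} is a finite partition $\cF$ of $[0,1)$ into intervals $[x,y)$ with rational endpoints. We identify it with the algebra that it generates, and $L^2(\cF)$ is the space of $\cF$-measurable functions. A \emph{rational step function} has rational values and is measurable with respect to some rational partition.

Suppose that to each interval of $\cF$ we assign a probability distribution with rational weights on a finite set. Cutting each interval in the corresponding proportions, we get a finer rational partition and a random variable with these conditional distributions. If the distribution is the same for all intervals, the variable is independent of $\cF$. All random variables below are produced in this way.

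We use Doob's $L^2$ inequality for martingales, the Paley--Zygmund inequality
\[
\Pb(W\ge\tfrac12\E W)\ge\frac{(\E W)^2}{4\,\E W^2}\qquad(W\ge0),
\]
and two classical maximal inequalities. They are the Menshov--Rademacher theorem and the Erd\H os--Stechkin theorem on $S_4$-systems; both are contained in \cite{Mo:76}.

\begin{prop}\label{p:max}
Let $q\in\{2,4\}$, and let $g_1,\dots,g_N$ be functions on a probability space with $\|\sum b_jg_j\|_q\le K\|b\|$ for all $b$. Then for all $b$
\[
\Big\|\max_k\Big|\sum_{j\le k}b_jg_j\Big|\Big\|_q\le
\begin{cases}CK\log(2N)\,\|b\|,& q=2,\\ CK\|b\|,& q=4.\end{cases}
\]
\end{prop}

The next standard fact lets us keep all values rational.

\begin{lem}\label{l:rat}
Let $q\in\IN$, let $\cF$ be the partition into $q^2$ equal intervals, and let $v_1,\dots,v_r\in L^2(\cF)$ be orthonormal rational step functions. Then they can be extended to an orthonormal basis of $L^2(\cF)$ consisting of rational step functions.
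\end{lem}

\begin{proof}
The characteristic functions of the intervals, multiplied by $q$, form a rational orthonormal basis. Suppose that $\{e_i\}$ is a rational orthonormal basis with $e_i=v_i$ for $i<j$ and $e_j\ne v_j$. Put $w=e_j-v_j$. The reflection $f\mapsto f-2\langle f,w\rangle w/\langle w,w\rangle$ preserves rationality, fixes $v_1,\dots,v_{j-1}$ and sends $e_j$ to $v_j$. Apply it to the basis and continue.
\end{proof}

\begin{lem}\label{l:dis}
Let $\cF$ be a rational partition and let $\psi_1,\dots,\psi_d\in L^2(\cF)$ be orthonormal rational step functions. There exist $L\ge d$ and an ONS of rational step functions with values $\pm1$,
\[
\eps_{\nu,l}=L^{-1/2}\psi_\nu+u_{\nu,l}\qquad(1\le\nu\le d,\ 1\le l\le L),
\]
such that
\begin{equation}\label{e:u1}
\sum_{l=1}^L u_{\nu,l}=0,\qquad \E(u_{\nu,l}\mid\cF)=0,
\end{equation}
and for all coefficients $a=\{a_{\nu,l}\}$
\begin{equation}\label{e:u2}
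\E\Big(\Big(\sum_{\nu,l}a_{\nu,l}u_{\nu,l}\Big)^4\,\Big|\,\cF\Big)\le C\|a\|^4 .
\end{equation}
In particular, each $\psi_\nu$ belongs to the span of this ONS.
\end{lem}

\begin{proof}
Take an even integer $t\ge d+\max_\nu\|\psi_\nu\|_\infty$ such that all values of all $t\psi_\nu$ are even integers, and put $L=t^2$. Each such value has modulus at most $L$ and the parity of $L$, so it is a sum of $L$ signs. On each interval of $\cF$ let the vectors $(\eps_{\nu,1},\dots,\eps_{\nu,L})$, $1\le\nu\le d$, be independent, the $\nu$-th one being uniformly distributed over the sign vectors with sum $t\psi_\nu$. The distribution of each vector is invariant under permutations of the coordinates, and \eqref{e:u1} follows.

For $\nu\ne\nu'$ conditional independence gives
$\E\eps_{\nu,l}\eps_{\nu',l'}=L^{-1}\E\psi_\nu\psi_{\nu'}=0$.
For $l\neq l'$ the number $\rho=\E\eps_{\nu,l}\eps_{\nu,l'}$ does not depend on $l,l'$, and
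\[
L=\E(t\psi_\nu)^2=\E\Big(\sum_l\eps_{\nu,l}\Big)^2=L+L(L-1)\rho .
\]
Thus $\rho=0$ and the system is orthonormal.

To prove \eqref{e:u2}, fix an interval of $\cF$ and let $\E'$ be the mean over it. Consider $U_\nu=\sum_l a_{\nu,l}u_{\nu,l}$ for one $\nu$. Put
$b_l=a_{\nu,l}-L^{-1}\sum_i a_{\nu,i}$ and $s_r=\sum_l b_l^r$. Then $s_1=0$ and $s_2\le\sum_l a_{\nu,l}^2$, and \eqref{e:u1} gives $U_\nu=\sum_l b_l\eps_{\nu,l}$.

Expand $U_\nu^4$ and divide the quadruples $(l_1,\dots,l_4)$ into classes according to which entries coincide. On each class $\E'\eps_{\nu,l_1}\cdots\eps_{\nu,l_4}$ is constant and at most $1$ in modulus. By inclusion--exclusion, the sum of $b_{l_1}\cdots b_{l_4}$ over a class is a linear combination of $s_4$, $s_3s_1$, $s_2^2$, $s_2s_1^2$, $s_1^4$ with coefficients independent of $L$. Since $s_1=0$ and $s_4\le s_2^2$, we get
$\E'U_\nu^4\le C(\sum_l a_{\nu,l}^2)^2$.

On our interval the $U_\nu$ are independent and have mean zero. Therefore
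\[
\E'\Big(\sum_\nu U_\nu\Big)^4\le\sum_\nu\E'U_\nu^4+3\Big(\sum_\nu\E'U_\nu^2\Big)^2\le C\|a\|^4.\qedhere
\]
\end{proof}

\section{Construction of a CONS of sign-valued functions}\label{s:3}

\subsection{Construction of an auxiliary finite ONS}

The following system contains the constants in its span, and its partial sums detect the constant term of a polynomial.

\begin{prop}\label{p:block}
There is $p_0\in\IN$ such that for every integer $p\ge p_0$ there exists a finite ONS $F_1,\dots,F_K$ of rational step functions with values $\pm1$, whose span contains the function $1$, with the following properties. Let $a\ne0$ and put
\[
f_k=\sum_{j\le k}a_jF_j,\qquad f=f_K,\qquad\beta=\E f .
\]
Then, with constants independent of $p$,
\begin{gather}
\Pb\big(\max_k|f_k|>\lambda\big)\le C\lambda^{-2}\|a\|^2\qquad(\lambda>0),\label{e:up}\\
\Pb\big(\max_k f_k>\lambda\big)\ge\frac{c\beta^4}{\|a\|^2\lambda^2}-4^{-p}\qquad(\lambda\ge\|a\|).\label{e:low}
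\end{gather}
Moreover, $f=\beta+X+Y$, where $X,Y$ are functions of the vector $(F_1,\dots,F_K)$ and
\begin{equation}\label{e:XY}
\E X=\E Y=0,\qquad\|X\|_4\le C\|a\|,\qquad\|Y\|_2\le Cp^{-1/2}\|a\|.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. The Menshov functions.} Let $p\ge2$ and $N=4^p$, and identify $\{1,\dots,N\}$ with $\IZ/N\IZ$. Define $\kappa$ on this group by $\kappa(t)=1/t$ for $0<|t|<N/2$ and $\kappa(0)=\kappa(N/2)=0$. Let $J$ be uniformly distributed on the group. For $b=(b_1,\dots,b_N)$ put
\[
g_j=\frac{2^p}{p}\,\kappa(J-j),\qquad
\beta(b)=2^{-p}\sum_j b_j,\qquad
W(b)=\max_k\Big|\sum_{j\le k}b_jg_j\Big| .
\]
The discrete Fourier transform of $\kappa$ at $s$ is
$-2i\sum_{0<t<N/2}t^{-1}\sin(2\pi ts/N)$. It vanishes at $s=0$, and it is bounded by an absolute constant because the partial sums of $\sum t^{-1}\sin tx$ are uniformly bounded. By Parseval's identity,
\begin{equation}\label{e:bes}
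\E\Big(\sum_j b_jg_j\Big)^2=\frac1{p^2}\sum_{r=1}^N\Big(\sum_j b_j\kappa(r-j)\Big)^2
\le\frac C{p^2}\big(\|b\|^2-\beta(b)^2\big).
\end{equation}
Proposition \ref{p:max} now gives
\begin{equation}\label{e:W1}
\|W(b)\|_2\le C\|b\| .
\end{equation}
A sum of the terms $b_jg_j$ over a cyclic interval of indices is at most $3W(b)$ in modulus. Hence
\[
3\,\E W(b)\ge\frac{2^p}{p}\Big|\E\sum_{0<t<N/2}\frac{b_{J-t}}t\Big|
=\frac{|\beta(b)|}{p}\sum_{0<t<N/2}\frac1t\ge|\beta(b)|,
\]
since $\ln(N/2)\ge p$. By \eqref{e:W1} and the Paley--Zygmund inequality,
\begin{equation}\label{e:W2}
\Pb\big(W(b)\ge|\beta(b)|/6\big)\ge c\,\beta(b)^2\|b\|^{-2}\qquad(b\neq0).
\end{equation}

\emph{Step 2. The scales.} Let $Z$ be independent of $J$, with
\[
\Pb(Z=2^s)=\Pb(Z=-2^s)=4^{-s}\qquad(1\le s\le p),
\]
and $Z=0$ otherwise. Then $Z$ is symmetric, $\E Z^2=2p$, and
\begin{equation}\label{e:Z}
\Pb(|Z|>y)\le\frac3{y^2}\quad(y>0),\qquad
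\Pb(Z>y)\ge\frac1{4y^2}-4^{-p}\quad(y\ge1).
\end{equation}
The last inequality is trivial for $y\ge2^p$. For $y<2^p$ use the least $s$ with $2^s>y$.

By \eqref{e:bes} there is an absolute constant $p_0\geq2$ such that for $p\ge p_0$ the quadratic form
\[
Q(b)=\|b\|^2-\beta(b)^2-2p\,\E\Big(\sum_j b_jg_j\Big)^2
\]
is nonnegative. Its coefficients are rational. Completing squares, we write it as a combination of squares of rational linear forms with positive rational weights. A weight $r/s$ is the sum of $rs$ copies of $(1/s)^2$. So $Q(b)=\sum_i(\sum_j y_{ij}b_j)^2$ for some finite rational matrix $(y_{ij})$.

Let $r_i$ be independent symmetric signs, independent of $(Z,J)$, and put
\[
w_j=\sum_i y_{ij}r_i,\qquad G_j=2^{-p}+Zg_j+w_j\qquad(1\le j\le N).
\]
These are rational step functions, and
\[
\E\Big(\sum_j b_jG_j\Big)^2=\beta(b)^2+2p\,\E\Big(\sum_j b_jg_j\Big)^2+Q(b)=\|b\|^2 .
\]
Thus $\{G_j\}$ is an ONS. Since $\sum_j(\E G_j)^2=1$, Bessel's inequality for the function $1$ is an equality, and $1$ lies in the span of $\{G_j\}$.

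\emph{Step 3. Passing to signs.} Apply Lemma \ref{l:dis} to $G_1,\dots,G_N$, using a rational partition for which $Z$, $J$ and all $r_i$ are measurable. Let $F_1,\dots,F_K$ be the resulting functions in the order
\[
\eps_{1,1},\dots,\eps_{1,L},\ \eps_{2,1},\dots,\eps_{2,L},\ \dots,\ \eps_{N,1},\dots,\eps_{N,L}.
\]
Their span contains $1$. Index the coefficients as $a_{j,l}$ and put $b_j=L^{-1/2}\sum_l a_{j,l}$. Then $\|b\|\le\|a\|$ and $\beta=\beta(b)$. We have
\[
\eps_{j,l}=Z\cdot L^{-1/2}g_j+v_{j,l},\qquad v_{j,l}=L^{-1/2}(2^{-p}+w_j)+u_{j,l}.
\]
Accordingly $f_k=ZA_k+D_k$, where $A_k$ and $D_k$ are the partial sums of $\sum a_{j,l}L^{-1/2}g_j$ and $\sum a_{j,l}v_{j,l}$. Put $A^*=\max_k|A_k|$ and $D^*=\max_k|D_k|$.

The $A_k$ are functions of $J$ alone, and
\[
W(b)\le A^*\le W(b)+\Big(\sum_{j,l}a_{j,l}^2g_j^2\Big)^{1/2}.
\]
So \eqref{e:bes} and \eqref{e:W1} give $\|A^*\|_2\le C\|a\|$. Next,
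\[
D_K=\beta+\sum_j b_jw_j+\sum_{j,l}a_{j,l}u_{j,l}.
\]
The middle term is independent of $(Z,J)$ and has fourth moment at most $3Q(b)^2\le3\|a\|^4$. Together with \eqref{e:u2} this yields $\E(D_K^4\mid Z,J)\le C\|a\|^4$ for every $a$. By Proposition \ref{p:max},
\begin{equation}\label{e:D}
\E\big((D^*)^4\mid Z,J\big)\le C\|a\|^4 .
\end{equation}

\emph{Step 4. The estimates.} Conditioning on $J$ and using \eqref{e:Z}, we get
$\Pb(|Z|A^*>\lambda/2)\le12\lambda^{-2}\|A^*\|_2^2$.
By \eqref{e:D} we also have $\|D^*\|_2\le C\|a\|$. This proves \eqref{e:up}.

By \eqref{e:D} and \eqref{e:bes}, the functions $D_K-\beta$ and $ZA_K=Z\sum b_jg_j$ satisfy the conditions imposed on $X$ and $Y$ in \eqref{e:XY}. Their sum is $f-\beta$. We take for $X$ and $Y$ their conditional expectations given $(F_1,\dots,F_K)$.

In proving \eqref{e:low} we may assume $\beta\ne0$. By \eqref{e:D} there is an absolute constant $C_1$ with $\Pb(D^*\le C_1\|a\|\mid Z,J)\ge1/2$. Put $y=6(1+C_1)\lambda/|\beta|$, so that $y\ge1$. For each value of $J$ with $W(b)\ge|\beta|/6$ choose an index $k$ and a sign $\sigma$ such that $\sigma A_k\ge|\beta|/6$. If $\sigma Z>y$ and $D^*\le C_1\|a\|$, then
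\[
f_k>(1+C_1)\lambda-C_1\|a\|\ge\lambda .
\]
Since $Z$ is symmetric and independent of $J$, it follows that
\[
\Pb\big(\max_k f_k>\lambda\big)\ge\tfrac12\,\Pb\big(W(b)\ge|\beta|/6\big)\,\Pb(Z>y).
\]
Now \eqref{e:Z} and \eqref{e:W2} give \eqref{e:low}.
\end{proof}

The properties stated in Proposition \ref{p:block} depend only on the distribution of $(F_1,\dots,F_K)$, and this distribution has rational weights.

\subsection{Construction of the system $\Theta$}

The system is built in steps, each of which adds finitely many functions with values $\pm1$. Let $V_n$ be the span of the functions obtained in the first $n$ steps. We also construct increasing partitions $\cF_n$, each into a square number of equal intervals, with $V_n\subsetneq L^2(\cF_n)$. We start from the trivial partition $\cF_0$ and $V_0=\{0\}$.

At the $n$-th step put
\[
R_n=L^2(\cF_{n-1})\ominus V_{n-1}.
\]
By Lemma \ref{l:rat} this nonzero space has an orthonormal basis $\psi_1,\dots,\psi_d$ of rational step functions. Apply Lemma \ref{l:dis} with $\cF=\cF_{n-1}$. This time arrange the resulting functions in the order
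\begin{equation}\label{e:ord}
\eps_{1,1},\dots,\eps_{d,1},\ \eps_{1,2},\dots,\eps_{d,2},\ \dots,\ \eps_{1,L},\dots,\eps_{d,L}.
\end{equation}
Denote them by $\xi_m$, $m\in I_n$, where $I_1,I_2,\dots$ are consecutive intervals which partition $\IN$. Let $\cG_n$ be a rational partition refining $\cF_{n-1}$ for which these functions are measurable.

Take vectors $F^{(m)}=(F^{(m)}_j)_j$, $m\in I_n$, independent of one another and of $\cG_n$, where $F^{(m)}$ is distributed as the system of Proposition \ref{p:block} with $p=p_0+m$. The new functions are
\begin{equation}\label{e:theta}
\theta_{m,j}=\xi_mF^{(m)}_j\qquad(m\in I_n).
\end{equation}
Finally, let $\cF_n$ be a partition into a square number of equal intervals which strictly refines all the rational partitions used so far. Then $V_n\subsetneq L^2(\cF_n)$.

The functions \eqref{e:theta} take the values $\pm1$. They are orthonormal, because
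\[
\E\,\theta_{m,j}\theta_{m',j'}=\E(\xi_m\xi_{m'})\,\E\big(F_j^{(m)}F_{j'}^{(m')}\big)\qquad(m,m'\in I_n).
\]
They are orthogonal to $V_{n-1}$, because \eqref{e:u1} gives $\E(\xi_m\mid\cF_{n-1})\in R_n$ and $\E(\theta_{m,j}\mid\cF_{n-1})$ is a multiple of this function. So the induction can continue.

We define $\Theta$ as the system of all $\theta_{m,j}$, ordered first by $m$ and then by $j$. The functions with a given $m$ form the $m$-th \emph{block}. The span of this block contains $\xi_m$. Hence $\{\xi_m\}_{m=1}^\infty$ is an ONS, and $R_n\subset V_n$. Therefore
\begin{equation}\label{e:compl}
L^2(\cF_{n-1})\subset V_n\subset L^2(\cF_n).
\end{equation}
The lengths of the intervals of $\cF_n$ tend to zero, so $\Theta$ is a CONS. For $n\ge2$, \eqref{e:compl} also shows that $R_n\perp L^2(\cF_{n-2})$, and thus
\begin{equation}\label{e:mean}
\E(\xi_m\mid\cF_{n-2})=0\qquad(m\in I_n,\ n\ge2).
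\end{equation}

For $m\in I_n$ let $\cH_m$ be the algebra generated by $\cG_n$ and the vectors $F^{(i)}$, $i<m$. These algebras increase, and
\begin{equation}\label{e:H}
\begin{gathered}
\xi_1,\dots,\xi_m\text{ and }F^{(1)},\dots,F^{(m-1)}\text{ are $\cH_m$-measurable},\\
F^{(m)}\text{ is independent of }\cH_m .
\end{gathered}
\end{equation}

The order \eqref{e:ord} was chosen for the sake of the next estimate.

\begin{prop}\label{p:xi}
For any $\{\beta_m\}\in l^2$
\[
\E\sup_k\Big|\sum_{m\le k}\beta_m\xi_m\Big|^2\le C\sum_m\beta_m^2 .
\]
\end{prop}

\begin{proof}
Put $\Xi_n=\sum_{m\in I_n}\beta_m\xi_m$, $\sigma_n=\|\Xi_n\|_2$ and $\Xi_n'=\E(\Xi_n\mid\cF_{n-1})$. By \eqref{e:mean} the partial sums of $\sum\Xi_n'$ form a martingale with respect to $\{\cF_{n-1}\}$. Those of $\sum(\Xi_n-\Xi'_n)$ form a martingale with respect to $\{\cF_n\}$. In both series the $n$-th term has norm at most $\sigma_n$. Doob's inequality therefore gives the required bound when $k$ runs over the right endpoints of the intervals $I_n$.

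Let $\Xi_n^*$ be the largest modulus of a partial sum of $\Xi_n$. Since $\sup_n(\Xi_n^*)^2\le\sum_n(\Xi_n^*)^2$, it remains to show that $\|\Xi_n^*\|_2\le C\sigma_n$. Write
\[
\Xi_n=L^{-1/2}\sum_l\sum_\nu\beta_{\nu,l}\psi_\nu+\sum_l\sum_\nu\beta_{\nu,l}u_{\nu,l}.
\]
For the second sum the bound follows from \eqref{e:u2} and Proposition \ref{p:max}. In the order \eqref{e:ord}, a partial sum of the first consists of some complete inner sums and at most one incomplete one. Its modulus is therefore at most
\[
L^{-1/2}\sum_{l=1}^L\Big|\sum_{\nu=1}^d\beta_{\nu,l}\psi_\nu\Big|
+L^{-1/2}\sigma_n\Big(\sum_{\nu=1}^d\psi_\nu^2\Big)^{1/2}.
\]
The $L^2$ norm of this function does not exceed $\sigma_n+\sigma_n\sqrt{d/L}\le2\sigma_n$.
\end{proof}

\section{The system $\Theta$ is Euclidean}\label{s:4}

Given coefficients $a=\{a_{m,j}\}$, put
\[
f^{(m)}_k=\sum_{j\le k}a_{m,j}F_j^{(m)},\qquad
f^{(m)}=\sum_j a_{m,j}F_j^{(m)},\qquad
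T_m=\sum_{i\le m}\xi_if^{(i)} .
\]
Let $\alpha_m=\|f^{(m)}\|_2$ and $\beta_m=\E f^{(m)}$. Then $|\beta_m|\le\alpha_m$ and $\sum\alpha_m^2=\|a\|^2$. The partial sums $S_N(a)$ which end in the $m$-th block are
\begin{equation}\label{e:ps}
T_{m-1}+\xi_mf_k^{(m)} .
\end{equation}

\subsection{Proof of Theorem \ref{t:1}(i)}

By \eqref{e:H} the functions $\xi_m(f^{(m)}-\beta_m)$ are martingale differences, and their norms are at most $\alpha_m$. Doob's inequality and Proposition \ref{p:xi} give
\begin{equation}\label{e:T}
\big\|\sup_m|T_m|\big\|_2\le C\|a\| .
\end{equation}
From \eqref{e:ps}, \eqref{e:T} and \eqref{e:up} we obtain
\begin{align*}
\Pb(S^*(a)>\lambda)&\le\Pb\big(\sup_m|T_m|>\tfrac\lambda2\big)
+\sum_m\Pb\big(\max_k|f_k^{(m)}|>\tfrac\lambda2\big)\\
&\le C\lambda^{-2}\|a\|^2 .
\end{align*}
This is (i). Applied to the tails of a sequence $a\in l^2$, it shows that $S_N(a)$ is a Cauchy sequence a.e. Thus $\Theta$ is a convergence system.

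\subsection{A lower estimate for polynomials}

Part (ii) will follow from the next statement.

\begin{thm}\label{t:low}
For any $\mu,t\in(0,1)$ there exist $\eta>0$ and $n_0\in\IN$ with the following property. Let $n\ge n_0$ and let $A\in\cF_n$ satisfy $\Pb(A)\ge\mu$. Let $a$ be finitely supported, with $\|a\|=1$ and $\alpha_m=0$ for $m\in I_1\cup\dots\cup I_{n+1}$. Then
\[
\Pb\big(A\cap\{\max_N S_N(a)>t\}\big)\ge\eta .
\]
\end{thm}

In the proof $m$ runs over the finitely many indices with $\alpha_m\ne0$. For each of them $m>n$ and $A\in\cH_m$. We write $\Pb_A,\E_A$ for the normalized measure and the mean on $A$. By \eqref{e:mean}, $\E_A\xi_m=0$. Put
\[
\delta=c_2\,\mu^{1/2}(1-t)^3,
\]
where the absolute constant $c_2\in(0,1/8]$ is chosen in the first of the two cases below.

\subsubsection{The case $\sum\beta_m^2\le\delta^2$}

Write $f^{(m)}=\beta_m+X_m+Y_m$ as in \eqref{e:XY}. The whole polynomial equals $U+U'$, where
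\[
U=\sum_m\xi_mX_m,\qquad U'=\sum_m\beta_m\xi_m+\sum_m\xi_mY_m .
\]
The $\xi_m$ are orthonormal, and the $\xi_mY_m$ are orthogonal by \eqref{e:H}. Hence
\[
\|U'\|_2\le\delta+Cn^{-1/2}\le2\delta
\]
if $n_0$ is large enough. So $s=\|U\|_2$ satisfies $|s-1|\le2\delta\le(1-t)/4$.

Let $U_m=\sum_{i\le m}\xi_iX_i$. With respect to $\Pb_A$ the function $X_m$ keeps its distribution and is independent of $(U_{m-1},\xi_m)$. Using $\E X_m=0$, $\xi_m^2=1$ and $\E_A\xi_m=0$, we find in turn
\begin{align*}
\E_AU_m&=0,\qquad \E_AU_m^2=\sum_{i\le m}\E X_i^2=\E U_m^2\le s^2,\\
\E_AU_m^3&=\E_AU_{m-1}^3+3\,\E_AU_{m-1}\,\E X_m^2+\E_A\xi_m\,\E X_m^3=\E_AU_{m-1}^3,\\
\E_AU_m^4&\le\E_AU_{m-1}^4+6s^2\,\E X_m^2+4s\,\E|X_m|^3+\E X_m^4\\
&\le\E_AU_{m-1}^4+C\alpha_m^2 .
\end{align*}
Therefore
\[
\E_AU=\E_AU^3=0,\qquad\E_AU^2=s^2,\qquad\E_AU^4\le C .
\]
Let $\tau=(1+t)/2$. Since $s\ge3/4$ and $s-\tau\ge(1-t)/4$,
\[
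\E_A\big[(U-\tau)(U+s)^2\big]=2s^2(s-\tau)\ge\frac{1-t}4 .
\]
The integrand is positive only where $U>\tau$, and its norm in $L^{4/3}(\Pb_A)$ is at most $C$. By H\"older's inequality,
\[
\Pb_A(U>\tau)\ge c_1(1-t)^4,
\]
where $c_1>0$ is an absolute constant which does not depend on $c_2$. On the other hand,
\[
\Pb(|U'|>\tau-t)\le16\delta^2(1-t)^{-2}=16c_2^2\,\mu(1-t)^4 .
\]
Fix $c_2$ so that $16c_2^2\le c_1/2$. Then $U+U'>t$ on a subset of $A$ of measure at least $c_1\mu(1-t)^4/2$.

\subsubsection{The case $\sum\beta_m^2>\delta^2$}

Since $\sum\alpha_m^2=1$, the Cauchy inequality gives
\begin{equation}\label{e:cs}
\sum_m\frac{\beta_m^4}{\alpha_m^2}\ge\Big(\sum_m\beta_m^2\Big)^2>\delta^4 .
\end{equation}
By \eqref{e:T} there is $\Lambda>0$, depending only on $\mu$, such that
$\Pb(\sup_m|T_m|>\Lambda)\le\mu/2$. Let
\[
E_m=\big\{\max_k\xi_mf_k^{(m)}>\Lambda+1\big\}.
\]
Use \eqref{e:H}, and apply \eqref{e:low} to $f^{(m)}$ and to $-f^{(m)}$. This gives
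\[
\Pb(E_m\mid\cH_m)\ge\pi_m:=\max\Big(0,\ \frac{c\beta_m^4}{\alpha_m^2(\Lambda+1)^2}-4^{-m}\Big).
\]
By \eqref{e:cs}, $\sum\pi_m\ge c\delta^4(\Lambda+1)^{-2}-4^{-n}$. So if $n_0$ is large enough, then $\sum\pi_m\ge\gamma$ for some $\gamma\in(0,1]$ which depends only on $\mu$ and $t$.

Put $D=A\cap\{\max_NS_N(a)>1\}$. Let $A_m$ be the part of $A$ where $|T_{m-1}|\le\Lambda$ and no partial sum ending before the $m$-th block exceeds $1$. Then $A_m\in\cH_m$ and $\Pb(A_m)\ge\mu/2-\Pb(D)$. On $A_m\cap E_m$ one of the sums \eqref{e:ps} exceeds $1$. Hence these sets are disjoint and contained in $D$. If $\Pb(D)\le\mu/4$, we conclude that
\[
\Pb(D)\ge\sum_m\pi_m\Pb(A_m)\ge\gamma\mu/4 .
\]
So $\Pb(D)\ge\gamma\mu/4$ in any event. Theorem \ref{t:low} is proved. \qed

\subsection{Proof of Theorem \ref{t:1}(ii)}

We return to the single numbering $\{\theta_k\}$. It is enough to prove the first inequality, since $a$ can be replaced by $-a$. If it fails for some $a\notin l^2$, then there are $t_0\in(0,1)$, $N_1\in\IN$ and a set $E$ of positive measure such that
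\begin{equation}\label{e:contr}
S_N(a)\le t_0B_N\quad\text{on $E$ for all }N\ge N_1 .
\end{equation}
Fix $t\in(t_0,1)$ and $\mu=\Pb(E)/2$, and take $\eta,n_0$ from Theorem \ref{t:low}. Choose $n\ge n_0$ so large that $N_0:=\dim V_{n+1}\ge N_1$ and that some $A\in\cF_n$ satisfies $\Pb(A\triangle E)<\min(\eta,\mu)$. Then $\Pb(A)\geq\mu$.

For large $K$ apply Theorem \ref{t:low} to the normalized vector $\{a_k\}_{N_0<k\le K}$. The set which it provides must meet $E$. So there are $x\in E$ and $N\in(N_0,K]$ such that, by \eqref{e:contr},
\[
t\big(B_K^2-B_{N_0}^2\big)^{1/2}<S_N(a)(x)-S_{N_0}(a)(x)\le t_0B_K+\sum_{k\le N_0}|a_k| .
\]
This is impossible for large $K$, because $B_K\to\infty$. Thus (ii) holds, and $\Theta$ is a divergence system. Theorem \ref{t:1} is proved. \qed

\smallskip
Let us also verify the remark on Fourier series made in the Introduction. If the Fourier coefficients of $f\in L^1$ belong to $l^2$, then they are the coefficients of some $g\in L^2$. By \eqref{e:compl}, $\E(f-g\mid\cF_n)=0$ for all $n$, so $f=g$ a.e. Hence (ii) applies to the Fourier series of every $f\in L^1\setminus L^2$.

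\section{Proofs of Theorems \ref{t:2} and \ref{t:3}}\label{s:5}

We call polynomials $P_1,P_2,\dots$ by an ONS \emph{successive} if all indices occurring in $P_k$ precede those occurring in $P_{k+1}$. By $P^*$ we denote the largest modulus of a partial sum of $P$. If $\sum|c_kP_k|<\infty$ and $c_kP_k^*\to0$ at a point, then the orthogonal series obtained by expanding $\sum c_kP_k$ converges at that point.

\subsection{Proof of Theorem \ref{t:2}}

Any interval, however short, supports a function of $L^2$ norm $1$ which is orthogonal to finitely many given functions. Approximating such functions by their Fourier sums, we obtain successive polynomials with $\|P_k\|_2=1$ and $\|P_k\|_1\le2^{-k}$. After passing to a subsequence we may assume that
\[
w(\lambda)=\lim_{k\to\infty}\Pb\big(E\cap\{P_k^*>\lambda\}\big)
\]
exists for every $\lambda\in\IN$. We claim that $\gamma=\inf_\lambda\lambda^2w(\lambda)>0$.

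Otherwise there are $\lambda_i\in\IN$ with $w(\lambda_i)<8^{-i}\lambda_i^{-2}$. Choose sets $K_1<K_2<\cdots$ of indices such that $\#K_i=4^i\lambda_i^2$ and
\[
\Pb\big(E\cap\{P_k^*>\lambda_i\}\big)<8^{-i}\lambda_i^{-2}\qquad(k\in K_i).
\]
Put $c_k=2^{-i}/\lambda_i$ for $k\in K_i$, and $c_k=0$ for the other $k$. Then $\sum c_k^2=\infty$. The displayed measures have a finite sum, so $c_kP_k^*\to0$ a.e. on $E$ by the Borel--Cantelli lemma. Also $\sum|c_kP_k|<\infty$ a.e. This contradicts the definition of a divergence system.

So the coefficient vectors of the $P_k$ have the required property. Finally, Fatou's lemma gives
\[
\liminf_{k\to\infty}\int_E(P_k^*)^2\,dx\ge\sum_{\lambda=1}^\infty(2\lambda-1)w(\lambda)=\infty .
\]
Theorem \ref{t:2} is proved. \qed

\subsection{Proof of Theorem \ref{t:3}}

Let $\Gamma$ be an abelian group, written multiplicatively. A \emph{$k$-cube} is a family $hg_1^{\omega_1}\cdots g_k^{\omega_k}$, $\omega\in\{0,1\}^k$, where $h,g_i\in\Gamma$. A \emph{face of level $i$} is obtained by fixing $\omega_1,\dots,\omega_i$. For $i<k$ it consists of two faces of level $i+1$, its halves. A linear order \emph{splits} the cube if, in every face of level $i<k$, one half lies strictly before the other. The $2^k$ elements of such a cube are distinct.

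The next lemma is an ordered variant of Szemer\'edi's cube lemma. Statements of this kind are known in Ramsey theory \cite{NPRV}. For the Walsh group see Bourgain \cite[Lemma 2.31]{B:89}, and see \cite{L:26} for a recent use of ordered cubes in orthogonal series. We prove the version that we need.

\begin{lem}\label{l:cube}
For $k\ge0$, $r\ge1$ and $\delta>0$ there is $n(k,r,\delta)$ with the following property. Let $H\subset\Gamma$ be finite, with $\#H\ge n(k,r,\delta)$ and $\#(HH^{-1})\le2\#H$. Let $r$ linear orders be given on a set $A\subset H$ with $\#A\ge\delta\#H$. Then $A$ contains a $k$-cube which is split by each of them.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. If $H$ is large, we can choose disjoint sets $A_0,A_1\subset A$, each of cardinality $2^s>\#A/4$, with $s\ge r$. Move along the first order until half of one of these sets has been passed. Keep that half, and keep the last half of the other set. One of the new sets lies before the other. Repeating this for all the orders, we get sets $A_0,A_1$ of cardinality at least $2^{-r-2}\delta\#H$ which are separated in each order.

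The quotients $y/x$ with $x\in A_0$, $y\in A_1$ take at most $2\#H$ values. So for some $g_1$ the set $A'=\{x\in A_0:xg_1\in A_1\}$ has at least $2^{-2r-5}\delta^2\#H$ elements. Each given order $\prec$ induces two orders on $A'$, namely $x\prec x'$ and $xg_1\prec x'g_1$. By induction $A'$ contains a $(k-1)$-cube $Q$, with generators $g_2,\dots,g_k$, which is split by these $2r$ orders. The cube $Q\cup Qg_1$ is the required one.
\end{proof}

Now let $\Gamma=\{\varphi_n\}$, ordered by the enumeration. It contains arbitrarily large finite sets $H$ with $\#(HH^{-1})\le2\#H$. Indeed, if $g$ has infinite order we take $\{g,\dots,g^K\}$, and if there is no such $g$ we take finite subgroups. Apply Lemma \ref{l:cube} to $H\setminus\{\varphi_1,\dots,\varphi_N\}$. It shows that for any $k$ and $N$ there is a split $k$-cube all of whose indices exceed $N$.

For such a cube, and for complex $z_j$ with $|z_j|=1$, put
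\[
P=2^{-k/2}h\prod_{j=1}^k(1+z_jg_j).
\]
The coefficient vector of $P$ has norm $1$. An initial segment of a split cube is a disjoint union of faces, at most one of each level. The sum of the terms of $P$ over a face of level $i$ has modulus $2^{-k/2}\prod_{j>i}|1+z_jg_j|$. Therefore
\[
P^*\le2^{-k/2}\sum_{i=0}^k\prod_{j>i}|1+z_jg_j| .
\]
The mean of $|1+z|$ over the unit circle is $4/\pi$. Averaging over the $z_j$, we find a choice for which
\[
\|P^*\|_1\le(k+1)\,2^{-k/2}(4/\pi)^k .
\]
Since $4/\pi<\sqrt2$, this tends to zero as $k\to\infty$. Hence there are successive polynomials $P_i$ with $\|P_i\|_2=1$ and $\|P_i^*\|_1\le2^{-i}$. The expansion of $\sum P_i$ converges a.e., and its coefficients are not in $l^2$. Theorem \ref{t:3} is proved. \qed

\smallskip
For the Walsh system, either the real or the imaginary parts of the coefficients give a real example. For a rearrangement of the real trigonometric system, apply the same argument to the functions $e^{2\pi inx}$, $n\ge1$, in the order in which the $\cos2\pi nx$ appear. Then add the series at $x$ and $1-x$, and take the real or the imaginary part.

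\end{document}
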